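\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\cd}{\nabla}
\newcommand{\heat}{(\partial_t-\Delta)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Optimally pinched hypersurfaces of the sphere]{Optimally pinched hypersurfaces of the sphere via mean curvature flow through singularities}
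\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to diffeomorphism the closed immersed hypersurfaces of $\Sp^{n+1}_K$, $n\ge4$, on which
\[
|A|^2<nK+\tfrac{n}{4(n-2)}H^2-\tfrac{n-4}{4(n-2)}|H|\sqrt{H^2+8(n-2)K}\,.
\]
Each bounds a $1$-handlebody, and so, if orientable, is diffeomorphic to $\Sp^n$ or to a connected sum of copies of $\Sp^1\times\Sp^{n-1}$. When $n\ge5$ the hypothesis is strictly weaker than the condition $|A|^2<\frac1{n-2}H^2+4K$ of Langford and Nguyen, and it cannot be relaxed at any value of $H$. The main step is to continue the mean curvature flow of an immersed hypersurface with $|A|^2<\frac2nH^2+nK$ through all of its singularities. We also obtain optimal results for handles of higher index, an optimal differentiable sphere theorem, and a classification up to homeomorphism in arbitrary codimension.
\end{abstract}
\maketitle
\tableofcontents

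\section{Introduction}

The study of pinched hypersurfaces of the sphere $\Sp^{n+1}_K$ of curvature $K>0$ goes back to Simons \cite{Si}, who proved that a closed minimal hypersurface whose second fundamental form satisfies $|A|^2<nK$ is totally geodesic. Minimality was later dispensed with in two ways. Lawson and Simons \cite{LS} used stable currents to show that bounds for $|A|^2$ force homology groups to vanish. Huisken \cite{Hu87} used mean curvature flow to show that $|A|^2<\frac1{n-1}H^2+2K$, where $H=\tr A$ and $n\ge 3$, forces the hypersurface to be diffeomorphic to $\Sp^n$. By adapting the surgery of Huisken and Sinestrari \cite{HS}, Langford and Nguyen \cite{LN} then showed for $n\ge4$ that the only other orientable manifolds permitted by
\begin{equation}\label{eq:LN}
|A|^2<\tfrac1{n-2}H^2+4K
\end{equation}
are the connected sums of copies of $\Sp^1\times\Sp^{n-1}$.

Neither constant in \eqref{eq:LN} can be increased. For $n\ge5$, however, the examples which show this have $|H|\to\infty$, and at $H=0$ the condition allows only $4K$ in place of Simons' $nK$. We shall determine the best bound at every value of $H$. For $1\le k\le\frac n2$, set
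\[
\alpha_k(H):=nK+\frac{n}{2k(n-k)}|H|^2-\frac{n-2k}{2k(n-k)}|H|\sqrt{|H|^2+4k(n-k)K}\,.
\]
Throughout, $\M$ is a closed, connected $n$-manifold and $n\ge4$.

\begin{theorem}\label{thm:main}
If an immersion $X_0:\M\to\Sp^{n+1}_K$ satisfies
\begin{equation}\label{eq:optimal}
|A|^2<\alpha_2(H),
\end{equation}
then $\M$ is the boundary of a smooth $1$-handlebody $\Omega$, and $X_0$ extends to an immersion of $\Omega$ into $\Sp^{n+1}_K\times[0,\infty)$. In particular, if $\M$ is orientable, then it is diffeomorphic to $\Sp^n$ or to a finite connected sum of copies of $\Sp^1\times\Sp^{n-1}$. Otherwise it is diffeomorphic to a finite connected sum of linear $\Sp^{n-1}$-bundles over $\Sp^1$.
\end{theorem}

Since $|H|\sqrt{H^2+8(n-2)K}<H^2+4(n-2)K$, we have
\[
\alpha_2(H)>\tfrac1{n-2}H^2+4K\quad\text{for all }H\text{ when }n\ge5.
\]
The two sides agree when $n=4$. The case $n=3$, which is also considered in \cite{LN}, is not treated here. For every value of $|H|$, some product $\Sp^2(r)\times\Sp^{n-2}(s)$ gives equality in \eqref{eq:optimal}, so the theorem fails if $\alpha_2$ is increased at even one value of $|H|$. Nonorientable examples do occur. The factor $[0,\infty)$ is also needed: contrary to the last assertion of \cite[Theorem 1.1]{LN}, an embedded hypersurface satisfying \eqref{eq:LN} need not bound a $1$-handlebody inside the sphere (see \S\ref{ssec:examples}).

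The same method gives optimal results for other values of $k$.

\begin{theorem}\label{thm:other k}
Let $X_0:\M\to\Sp^{n+1}_K$ be an immersion with $|A|^2<\alpha_k(H)$. If $k=1$, then $\M$ is diffeomorphic to $\Sp^n$. If $k$ is an integer with $4\le k\le\frac n2$, then $\M$ bounds a compact manifold built from handles of index less than $k$.
\end{theorem}

The functions $\alpha_k$ are not new. In any codimension, Shiohama and Xu \cite{SX} proved a topological sphere theorem under the bound $\alpha_1$. Onti and Vlachos \cite{OV} and Vlachos \cite{Vl} showed that the bound $\alpha_k$ kills homology in degrees $k,\dots,n-k$, and identified $\M$ up to homeomorphism when $k=2$ and $\pi_1(\M)$ is finite. The earlier diffeomorphism theorems known to us assume more. Lei and Xu \cite{LX} improved Huisken's theorem using a function which agrees with $\alpha_1$ for large $|H|$ but is smaller near $H=0$. Langford, Lynch and Nguyen \cite{LLN} extended \cite{LN} to higher codimension, assuming \eqref{eq:LN} when $n\ge8$. Condition \eqref{eq:LN} also implies positive isotropic curvature \cite{XZ}, and the classification of such manifolds has recently been completed (see \cite{CW}). That classification does not apply under \eqref{eq:optimal}: the principal curvatures $(\mu,\mu,-\mu,-\mu,0,\dots,0)$ with $K<\mu^2<\frac n4K$ satisfy \eqref{eq:optimal} and produce the negative isotropic curvature $4(K-\mu^2)$.

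We do not try to preserve \eqref{eq:optimal} along the flow. Instead we use it only on the initial hypersurface, to control its homotopy type. This step works in any codimension.

\begin{theorem}\label{thm:codim}
If an immersion $\M\to\Sp^{n+d}_K$ satisfies \eqref{eq:optimal}, then $\pi_1(\M)$ is free and $\pi_i(\M)=0$ for $2\le i\le n-2$. If moreover $\M$ is orientable and $n\ge5$, then $\M$ is homeomorphic to $\Sp^n$ or to a finite connected sum of copies of $\Sp^1\times\Sp^{n-1}$.
\end{theorem}

The smooth structure is then found by running the flow under a much weaker condition, which is preserved.

\begin{theorem}\label{thm:flow}
Let $1\le k\le\frac n2$ be a real number. If an immersion $X_0:\M\to\Sp^{n+1}_K$ satisfies
\begin{equation}\label{eq:quadratic}
|A|^2<\tfrac1{n-k}H^2+2kK,
\end{equation}
then $\M$ is the boundary of a compact manifold $\Omega$ built from handles of index less than $k$, and $X_0$ extends to an immersion of $\Omega$ into $\Sp^{n+1}_K\times[0,\infty)$.
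\end{theorem}

Condition \eqref{eq:optimal} implies \eqref{eq:quadratic} with $k=\frac n2$. The resulting $\Omega$ has no handles of index $\frac n2$ or more, and Theorem \ref{thm:codim} allows us to cancel all those of index greater than one.

Theorem \ref{thm:codim} comes from iterating the averaged variation of Lawson and Simons, as Howard and Wei \cite{HW} did for the energy of maps, and applying the result to a skeleton of $\M$. For smooth flows, the preservation of \eqref{eq:quadratic} and the accompanying derivative estimates are due to Langford and Nguyen \cite{LN2}. When $k>2$ the singularities need not be necks, and the surgery of \cite{HS} is unavailable. We flow through them, relying on the classification of ancient asymptotically cylindrical flows in the preprint of Bamler and Lai \cite{BL}. We read off the handles by mollifying the arrival time, an idea used by Bamler, Schulze and Wang \cite{BSW} for embedded flows in $\R^{n+1}$ (see also Sz\'ekelyhidi \cite{Sz}). The new difficulty is that our hypersurfaces are neither embedded nor mean convex, so that several sheets may become singular at one point. We show that the sheets stay separate up to the singular time (Proposition \ref{prop:separation}). This allows us to embed the flow in an auxiliary spherical manifold, where it can be continued.

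\section{Preliminaries}

By scaling, we take $K=1$ from now on.

\subsection{Mean curvature flow in the sphere}
A smooth mean curvature flow of hypersurfaces of $\Sp^{n+1}$ satisfies $|\cd A|^2\ge\frac3{n+2}|\cd H|^2$ and
\begin{equation}\label{eq:evolution}
\begin{split}
\heat H^2&=-2|\cd H|^2+2(|A|^2+n)H^2,\\
\heat|A|^2&=-2|\cd A|^2+2(|A|^2-n)|A|^2+4H^2,\\
\heat|\cd A|^2&\le-2|\cd^2A|^2+C_n(|A|^2+1)|\cd A|^2,\\
\heat|\cd^2A|^2&\le-2|\cd^3A|^2+C_n\big[(|A|^2+1)|\cd^2A|^2+|\cd A|^4\big];
\end{split}
\end{equation}
see \cite[\S2]{LN}. These quantities do not depend on a choice of unit normal. Where $H\ne0$, the flow is locally the graph $t=u(x)$ of its \emph{arrival time}. We have $|Du|=1/|H|$, and the restriction of $D^2u$ to the tangent space of a time slice is $-A/H$. The eigenvalues of $D^2u$ are invariant under parabolic rescaling.

\subsection{Brakke flows}
All Brakke flows are integral and $n$-dimensional, in an $(n+1)$-manifold. A point of the spacetime support is \emph{regular} if the flow is smooth, embedded and of multiplicity one in a full spacetime neighbourhood of it, and \emph{singular} otherwise. A flow is \emph{unit-regular} if all points of Gaussian density one are regular. A \emph{plane} is a static hyperplane of multiplicity one. We write $\C_j$ for any rotation of the multiplicity one flow $\R^j\times\Sp^{n-j}(\sqrt{-2(n-j)t})$; its density at the origin lies in $(1,2)$ \cite{Sto}. A flow is \emph{$\e$-close} to $\C_j$ if in $B_{1/\e}\times[-2,-1]$ it is a graph over $\C_j$ of $C^2$ norm at most $\e$. We use the following standard results.
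\begin{enumerate}[(B1)]
\item The monotonicity formula \cite{Hu90} gives local bounds for area ratios. The Gaussian density is at least one on the support and is upper semicontinuous, also under convergence of flows. Flows with local area bounds subconverge, limits of unit-regular flows are unit-regular, and the convergence is smooth near regular points of the limit \cite{Il,SW,Wh05}.
\item If the Gaussian ratios at a small scale $r$ are sufficiently close to one near a point of the support, then the flow is smooth in a backward parabolic neighbourhood of that point of radius comparable to $r$ \cite{Br,ST,Wh05}.
\item A set of points at which every tangent flow is some $\C_j$ with $j\le m$ has parabolic Hausdorff dimension at most $m$ \cite{Wh97}.
\item Given an entropy bound, there is $\e>0$ such that every self-shrinking flow which is $2\e$-close to $\C_j$ is itself a $\C_j$ \cite{CIM}.
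\item Let $\Gamma$ be a rectifiable $n$-cycle mod $2$ of finite mass in a closed manifold. Elliptic regularization \cite{Il,Wh09} produces a Brakke flow whose initial measure is the mass measure of $\Gamma$ and which is unit-regular at later times \cite{SW,Wh05}. It dominates a flat-continuous family of cycles starting from $\Gamma$, so each point of $\Gamma$ is a limit of points of the support at later times.
\end{enumerate}

\subsection{Ancient models}
A \emph{$j$-model} is a unit-regular Brakke flow in $\R^{n+1}\times\R$ whose tangent flow at $-\infty$ is $\C_j$.

\begin{theorem}[Bamler--Lai {\cite[Theorems 1.2 and 1.10]{BL}}]\label{thm:BL}
Every $j$-model is smooth up to its extinction time (if any), convex and noncollapsed. It is a shrinking cylinder, or the product of a Euclidean space with an ancient oval, a bowl or a flying wing. Every sequence of $j$-models subconverges to a plane, to the empty flow, or to an $i$-model with $i\le j$.
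\end{theorem}

In particular, models have $H>0$, and their tangent flows are planes or cylinders. For the rest of this section, fix an integer $0\le m\le n-3$.

\begin{lemma}\label{lem:models}
There are $C_1,c_1>0$, depending only on $n$, such that at every regular point of every $j$-model with $j\le m$,
\begin{equation}\label{eq:models}
\frac{|A|^2}{H^2}\le\frac1{n-m},\qquad
\frac{|\cd A|}{H^2}+\frac{|\cd^2A|}{|H|^3}+|D^2u|\le C_1,\qquad
\tr_LD^2u\le-3c_1
\end{equation}
for every $(m+1)$-dimensional subspace $L$.
\end{lemma}
\begin{proof}
The \emph{regularity scale} at $(x,t)$ is the supremum of those $r$ for which the flow is regular with $|A|\le1/r$ in $B(x,r)\times(t-r^2,t+r^2)$. By Theorem \ref{thm:BL} and (B1), models with regularity scale one at the origin subconverge smoothly near the origin, and the limit is a model rather than a plane. So the regularity scale is comparable to $1/H$, and the models with $H=1$ at the origin form a compact family under smooth convergence near the origin. This gives the second estimate. It also shows that the supremum of $|A|^2/H^2$ over all our models is attained. Since
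\begin{equation}\label{eq:ratio}
\heat\frac{|A|^2}{H^2}=\frac2H\Big\langle\cd H,\cd\frac{|A|^2}{H^2}\Big\rangle-2\Big|\cd\frac AH\Big|^2,
\end{equation}
the strong maximum principle shows that the ratio is constant at earlier times on an extremal model. It therefore equals its value $\frac1{n-j}$ on $\C_j$, which gives the first estimate.

The arrival time of a model is concave, by the Harnack inequality \cite{Ha} (see \cite[Proposition 3.2]{BLL}). We claim that $D^2u$ has at least $n-m+1$ negative eigenvalues. This is clear if $A$ has rank greater than $n-m$. Otherwise the Cauchy--Schwarz inequality forces equality in the first estimate, so $A/H$ is parallel up to that time by \eqref{eq:ratio}. Its rank is at least two, so the Codazzi equation gives $\cd A=0$. The model is then a translate of $\C_m$, for which the claim holds. Thus $\tr_LD^2u<0$, and compactness gives the third estimate.
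\end{proof}

\subsection{Cylindrical singularities}
In Euclidean space, the next result is essentially \cite[Theorems 1.11 and 1.12]{BL}. We need it in the sphere, so we include the deduction from Theorem \ref{thm:BL}, following \cite{BL,CHHW}.

\begin{proposition}\label{prop:local}
Let $\F$ be a unit-regular Brakke flow in an open subset of $\Sp^{n+1}\times\R$, and suppose that some tangent flow at $P$ is $\C_j$, $j\le m$.
\begin{enumerate}[(a)]
\item Every tangent flow at a singular point near $P$ is a $\C_i$ with $i\le j$.
\item Along regular points tending to $P$, we have $|H|\to\infty$, and \eqref{eq:models} holds up to errors tending to zero.
\item Near $P=(x_0,t_0)$, the support is the graph $t=u(x)$ of a $C^{1,1}$ function on a neighbourhood of $x_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $P_\ell\to P$ be points of the support, and let $\F_{\ell,r}$ be the parabolic dilation of $\F$ by $1/r$ about $P_\ell$, in normal coordinates. We claim that, if $r_\ell\to0$, then every limit of $\F_{\ell,r_\ell}$ is a plane or an $i$-model with $i\le j$. We pass to subsequences freely.

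There are $R_\ell\ge r_\ell$ with $\F_{\ell,R_\ell}\to\C_j$, and we deduce the claim from this by induction on $j$. With $\e$ as in (B4), let $s_\ell$ be the infimum of those $s\ge r_\ell$ such that $\F_{\ell,r}$ is $\e$-close to a $\C_j$ for all $r\in[s,R_\ell]$. The limit $\F'$ of $\F_{\ell,s_\ell}$ is a $j$-model: this is clear if $R_\ell/s_\ell$ is bounded, and otherwise follows by applying (B4) to its tangent flows at $-\infty$. If $s_\ell/r_\ell$ is bounded, we are done. If not, the choice of $s_\ell$ shows that $\F'$ is not a $\C_j$, so by monotonicity its density at the origin is less than that of $\C_j$. Its tangent flow there is therefore a plane or a $\C_i$ with $i<j$, and it is the limit of $\F_{\ell,R'_\ell}$ for some $R'_\ell\ge r_\ell$. The claim follows from (B1) in the first case and from the inductive hypothesis in the second.

For (a), let $P_\ell$ be singular, with tangent flows $\Sigma_\ell$. Choose $r_\ell$ so that $\F_{\ell,r_\ell}$ and $\Sigma_\ell$ have the same limit. This limit is self-shrinking and is not a plane, so it is a $\C_i$. By (B4), so is $\Sigma_\ell$ for large $\ell$.

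For (b), let $r_\ell$ be the regularity scale at $P_\ell$. The limit is then a model which is regular at the origin, and the convergence is smooth there.

For (c), we first show that projection to $\Sp^{n+1}$ is injective on the support near $P$. Suppose that $P_\ell=(x_\ell,t_\ell)$ and $(x_\ell,t_\ell-r_\ell^2)$ both lie in the support and tend to $P$. A model passes through each point of space at most once, so $\F_{\ell,r_\ell}$ tends to a plane. Hence $P_\ell$ is regular and $r_\ell$ is negligible compared with its regularity scale. At the latter scale the flows converge smoothly to one with $H>0$, which is a contradiction.

Now choose a small box $B\times[t_0-\delta,t_0+\delta]$ about $P$ whose top and bottom miss the support. The projection of the support is closed in $B$, and that of the regular set is open and nonempty. By (B3), the projection of the singular set has dimension at most $m$, so it does not disconnect $B$. The support therefore projects onto $B$ and is the graph of a continuous function $u$. By (b), $Du$ and $D^2u$ are bounded away from a closed $\mathcal H^n$-null set. Such a set is removable, so $u\in C^{1,1}$.
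\end{proof}

\section{The pinching conditions}

\subsection{The Lawson--Simons inequality}
Solving a quadratic equation shows that $\alpha_k(H)=n+\frac2n|H|z$, where
\[
z+\big(1-\tfrac{2k}n\big)\sqrt{z^2+n^2}=|H|.
\]
The left side increases with $z$ and decreases with $k$. Hence
\begin{equation}\label{eq:monotone}
\alpha_k\le\alpha_{k'}\le\alpha_{n/2}=\tfrac2n|H|^2+n\qquad\text{for }1\le k\le k'\le\tfrac n2.
\end{equation}

Consider an immersion $X_0:\M\to\Sp^{n+d}\subset\R^N$, $N=n+d+1$. Given an orthonormal tangent basis $e_1,\dots,e_n$ and integers $p,q\ge1$ with $p+q=n$, set
\[
\xi:=\sum_{i\le p}A_{ii},\qquad\zeta:=\sum_{j>p}A_{jj},\qquad b:=\sum_{i\le p<j}|A_{ij}|^2.
\]

\begin{lemma}[Cf. \cite{SX,Vl}]\label{lem:algebra}
Suppose that $|A|^2<\alpha_k(H)$ and $k\le p\le n-k$. If $k\ge2$, or if $b=0$, then $2b-\langle\xi,\zeta\rangle<pq$.
\end{lemma}
\begin{proof}
Put $s:=-\langle\xi,\zeta\rangle$. As $\xi+\zeta=H$, we have $|\xi|^2+|\zeta|^2=|H|^2+2s$ and $\big||\xi|^2-|\zeta|^2\big|\le|H|\sqrt{|H|^2+4s}$. Thus
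\[
|A|^2-2b\ge\frac{|\xi|^2}p+\frac{|\zeta|^2}q\ge f(s):=\frac{n(|H|^2+2s)-|q-p||H|\sqrt{|H|^2+4s}}{2pq}.
\]
By \eqref{eq:monotone}, $f(pq)=\alpha_{\min\{p,q\}}(H)>|A|^2$. Since $f$ increases on $[0,\infty)$, it follows that $s<pq$, which settles the case $b=0$. If $k\ge2$, then $f'\le\frac n{pq}\le1$, so $2b<f(pq)-f(s)\le pq-s$.
\end{proof}

\subsection{A volume decreasing deformation}
Fix a smooth triangulation of $\M$, with skeleta $\M^{(p)}$.

\begin{proposition}\label{prop:compress}
Suppose that $|A|^2<\alpha_k(H)$ and $2\le k\le p\le n-k$. Every map $\varphi$ from a finite $p$-dimensional simplicial complex to $\M$ is homotopic to a map into $\M^{(p-1)}$.
\end{proposition}
\begin{proof}
For $v\in\R^N$, let $V$ be the tangential part of $v$ along $\M$, and set $\Psi_v(x):=\exp_x(\e V(x))$. This map is homotopic to the identity. We have $\cd V=B:=\langle\bar A,v\rangle$, where $\bar A=A-g\otimes X_0$ is the second fundamental form in $\R^N$. By the Jacobi equation,
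\[
\langle d\Psi_ve_i,d\Psi_ve_j\rangle=\delta_{ij}+2\e B_{ij}+\e^2\big[(B^2)_{ij}-\Rm(e_i,V,e_j,V)\big]+O(\e^3).
\]
So the Jacobian of $\Psi_v$ on the span of $e_1,\dots,e_p$ is $1+\e\sum_{i\le p}B_{ii}+\frac{\e^2}2Q(v)+O(\e^3)$, where
\[
Q(v):=\Big(\sum_{i\le p}B_{ii}\Big)^2-\sum_{i,j\le p}B_{ij}^2+\sum_{i\le p<j}B_{ij}^2-\sum_{i\le p}\Rm(e_i,V,e_i,V).
\]
Write $\bar\xi=\xi-pX_0$ and $\bar\zeta=\zeta-qX_0$. The Gauss equation gives
\[
\sum_{i\le p}\Rc_{ii}=\langle\bar\xi,\bar\xi+\bar\zeta\rangle-\sum_{i,j\le p}|\bar A_{ij}|^2-b,
\]
and we recover the trace formula of \cite{LS}:
\[
\tr Q=2b-\langle\bar\xi,\bar\zeta\rangle=2b-\langle\xi,\zeta\rangle-pq.
\]
This is negative by Lemma \ref{lem:algebra}. Let $v$ range over an orthonormal basis of $\R^N$ and its negative. By compactness, we can fix $\e>0$ and $\theta<1$ so that the average of these $2N$ Jacobians is at most $\theta$ on every tangent $p$-plane.

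We may assume that $\varphi$ is piecewise smooth. Then one of the maps $\Psi_v\circ\varphi$ has $p$-volume (counted with multiplicity) at most $\theta$ times that of $\varphi$. By iterating, we make the volume as small as we please. Next apply the deformation of Federer and Fleming \cite{FF}: radial projection from suitable points of the simplices of dimension $n,\dots,p+1$ moves the map into $\M^{(p)}$ and multiplies its volume by at most a constant depending on the triangulation. The resulting map has too little volume to cover the interior of any $p$-simplex, so one more radial projection moves it into $\M^{(p-1)}$.
\end{proof}

\begin{corollary}\label{cor:homology}
If $|A|^2<\alpha_k(H)$ and $k\ge2$, then the universal cover satisfies $H_p(\widetilde\M;\Z)=0$ for $k\le p\le n-k$.
\end{corollary}
\begin{proof}
Each class is carried by a finite $p$-dimensional subcomplex of $\widetilde\M$. Apply Proposition \ref{prop:compress} to its projection, and lift the homotopy.
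\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
The inclusion $\M^{(2)}\to\M$ induces an isomorphism of fundamental groups. By Proposition \ref{prop:compress}, this isomorphism factors through the free group $\pi_1(\M^{(1)})$. Thus $\pi_1(\M)$ embeds in a free group, and so is free. The claim about $\pi_i(\M)$ follows from Corollary \ref{cor:homology} and the Hurewicz theorem. Finally, Gadgil and Seshadri \cite{GS} proved that a closed orientable $n$-manifold, $n\ge5$, with free fundamental group of rank $r$ and $\pi_i=0$ for $2\le i\le\frac n2$ is homeomorphic to the connected sum of $r$ copies of $\Sp^1\times\Sp^{n-1}$.
\end{proof}

\subsection{Sharpness and examples}\label{ssec:examples}
The product $\Sp^k(r)\times\Sp^{n-k}(s)$, $r^2+s^2=1$, has principal curvatures $-1/\mu$ and $\mu:=r/s$, with multiplicities $k$ and $n-k$. Its mean curvature $H=(n-k)\mu-k/\mu$ can take any value, and $\sqrt{H^2+4k(n-k)}=(n-k)\mu+k/\mu$. Whenever $H\ge0$, substitution gives
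\[
\alpha_k(H)=(n-k)\mu^2+k/\mu^2=|A|^2.
\]
On the other hand, if $\Omega^{n+1}$ has only handles of index less than $k\le\frac n2$, then $H_k(\Omega)$ and $H_{k+1}(\Omega,\pd\Omega)$ vanish, and hence so does $H_k(\pd\Omega)$. The bounds in Theorems \ref{thm:main}--\ref{thm:codim} are therefore optimal at every value of $|H|$.

Next we attach thin tubes to an equator, in the manner of Gromov and Lawson \cite{GL}. About a great circle the metric is $dr^2+\cos^2r\,dz^2+\sin^2r\,g_{\Sp^{n-1}}$. A unit speed curve with $r'=-\cos\vartheta$ and $z'\cos r=\sin\vartheta$ generates a hypersurface with principal curvatures
\[
\lambda=-\vartheta'-\sin\vartheta\tan r\quad\text{(once)},\qquad\mu=\sin\vartheta\cot r\quad(n-1\text{ times}).
\]
Condition \eqref{eq:LN} holds if $|\lambda|\le\e(\mu+1)$, for a small $\e=\e(n)$. Follow the equator $\{z=0\}$, on which $\vartheta=0$, down to a small radius $r_0$, and bend slightly so that $\vartheta>0$. Then solve $\vartheta'=\frac\e2\mu$. This keeps $\sin\vartheta\,(\sin r)^{\e/2}$ constant, so $\vartheta$ reaches $\frac\pi2$ at a positive radius, after a length $O(r_0)$. Cutting off $\vartheta'$ at the end, we have joined the equator to a tube about the great circle without violating \eqref{eq:LN}.

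Attach one tube along a half great circle in the northern hemisphere and another, with different endpoints, in the southern hemisphere. The result is embedded. Each of its two sides is a ball with an unknotted arc drilled out and a $1$-handle added. So each side has $H_{n-1}\ne0$, and neither is a $1$-handlebody.

Alternatively, join two copies of the equator by one tube along a half great circle and by another along a full great circle. Let both leave the first copy northwards. They reach the second copy from opposite sides, so the resulting immersed hypersurface is nonorientable.

\section{The key estimates for immersed flows}

In this section and the next, $X_0$ satisfies \eqref{eq:quadratic}. Since $\M$ is compact, we may decrease $k$ slightly, so that $0<k<\frac n2$ and $k\notin\Z$. Set $m:=\lfloor k\rfloor\le n-3$ and $a:=\frac1{n-k}$. Since $a<\frac2n\le\frac3{n+2}$, we can fix $a'$ with
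\begin{equation}\label{eq:constants}
\tfrac1{n-m}<a<a'<\tfrac3{n+2}\le\tfrac12.
\end{equation}

\subsection{The class of flows}
Call a unit-regular Brakke flow \emph{admissible} if each of its singular points has a tangent flow $\C_j$ with $j\le m$. By (B1) and (B3), its measures are the area measures of the regular parts of its time slices.

\begin{definition}
An \emph{immersed flow} on $[0,T)$ is a Hausdorff space $W$ with a proper continuous map $\Phi=(X,t):W\to\Sp^{n+1}\times[0,T)$ such that
\begin{enumerate}[(i)]
\item for small $t$, it is the smooth mean curvature flow of $X_0$, and
\item each point with $t>0$ has an open neighbourhood which $\Phi$ maps homeomorphically onto the support of an admissible flow in some open subset of $\Sp^{n+1}\times(0,T)$.
\end{enumerate}
\end{definition}

Let $Z\subset W$ be the closed set of singular points. By Proposition \ref{prop:local}, $X$ is a local homeomorphism near $Z$, and a local diffeomorphism at the nearby regular points. Using $X$ as a chart near $Z$, we make $W$ a smooth $(n+1)$-manifold with boundary $\M$, on which $t$ is $C^{1,1}$. Wherever $X$ is a local diffeomorphism, $D$ denotes differentiation in the metric pulled back from $\Sp^{n+1}$.

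By a partition of unity, Brakke's inequality holds on $W$, and hence so does the monotonicity formula. If $O\subset\Sp^{n+1}\times(0,T)$ is open and $V$ is open and closed in $\Phi^{-1}(O)$, then pushing forward the area measures of $V$ gives a Brakke flow in $O$, which is locally a finite sum of admissible flows. We call its Gaussian density the \emph{density of $V$}. This is additive in $V$, and at a point of $O$ it is at least the number of preimages in $V$. It is also defined at time $T$, where it is at least one at limit points of $\Phi(V)$.

\subsection{The pinching and derivative estimates}
Set $h:=\sqrt{H^2+1}$.

\begin{proposition}[Cf. \cite{HS,LN,LN2}]\label{prop:estimates}
There is a constant $C$, depending only on $X_0$ and $k$, such that on the regular part of any immersed flow
\[
|A|^2<aH^2+2k,\qquad|\cd A|\le Ch^2,\qquad|\cd^2A|\le Ch^3.
\]
\end{proposition}
\begin{proof}
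Let $F:=|A|^2-aH^2-2k$. By \eqref{eq:evolution} and \eqref{eq:constants},
\[
\heat F\le2(|A|^2-n+2k)F-4k(n-2k).
\]
By Proposition \ref{prop:local}(b), $F\to-\infty$ at $Z$. So if $F$ did not stay negative, it would first vanish at a regular point, where the above inequality gives a contradiction.

It follows that $G:=a'H^2+2k+1-|A|^2$ is comparable to $h^2$. By \eqref{eq:evolution} and \eqref{eq:constants}, $\heat G\ge c|\cd A|^2-CG^2$ for some $c>0$. Also $\heat|\cd A|\le CG|\cd A|$ wherever $\cd A\ne0$. By Proposition \ref{prop:local}(b), the upper limit of $f:=|\cd A|/G$ at any point of $Z$ is bounded in terms of $n$ and $k$. If the supremum of $f$ over $\{t\le t_1\}$ exceeds both this bound and the initial maximum, then it is attained at a regular point with $t>0$. There
\[
0\le\heat f\le fG(C-cf^2),
\]
which proves the gradient estimate.

Now set $f_i:=|\cd^iA|^2/G^{i+1}$. We know that $f_1\le C$, $|\cd G|\le CG^{3/2}$ and $|\heat G|\le CG^2$. From \eqref{eq:evolution} and Young's inequality,
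\begin{gather*}
\heat f_1\le G(C-f_2),\qquad\heat f_2\le G(C+Cf_2-f_3),\\
|\cd f_1||\cd f_2|\le CG(1+f_2)\big(f_2^{1/2}+f_3^{1/2}\big).
\end{gather*}
For a large constant $\Lambda$, these give
\[
\heat\big[(\Lambda+f_1)f_2\big]\le G\big(C_\Lambda-\tfrac12f_2^2\big).
\]
The upper limits of $(\Lambda+f_1)f_2$ at $Z$ are again uniformly bounded, so the same argument bounds $f_2$.
\end{proof}

The function $1/h$ extends continuously by zero to $Z$, and
\begin{equation}\label{eq:scale}
|\cd h^{-1}|\le C,\qquad|\pd_th^{-2}|\le C.
\end{equation}
Since $\Phi$ is proper, each regular point $w$ is therefore the centre of a regular intrinsic parabolic neighbourhood of radius $c/h(w)$ on which $h$ is comparable to $h(w)$. It extends both forwards and backwards in time, within $[0,T)$. Interior estimates then control all derivatives of $A$.

\subsection{Smoothing the time function}

\begin{lemma}[Cf. \cite{BSW}]\label{lem:smoothing}
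Let $t_1<T$, let $\delta>0$ and let $\mathcal U$ be a neighbourhood of $Z$. There is a smooth function $\tau$ on $\{t<t_1\}$, equal to $t$ outside $\mathcal U$ and with $|\tau-t|<\delta$, such that at each point either
\begin{enumerate}[(i)]
\item the point is regular and $\tau=t$ near it, or
\item $X$ is a local diffeomorphism and at least $n+1-m$ eigenvalues of $D^2\tau$ are at most $-c_1/(m+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{prop:local}, we may shrink $\mathcal U$ so that $X$ is a local diffeomorphism on it and, almost everywhere, $\tr_LD^2t\le-2c_1$ for all $(m+1)$-planes $L$. Let $\chi$ be a cutoff function with compact support in $\mathcal U$ which equals one near $Z\cap\{t\le t_1\}$. Rotations of $\Sp^{n+1}$ close to the identity lift to local isometries near the support of $\chi$. Average $t$ over these against a smooth approximate identity on $SO(n+2)$. As $t\in C^{1,1}$, the resulting smooth functions $t_\e$ satisfy $\tr_LD^2t_\e\le-2c_1$. They converge to $t$ uniformly, and smoothly away from $Z$. So for small $\e$ the function $\tau:=t+\chi(t_\e-t)$ satisfies $\tr_LD^2\tau\le-c_1$ on the support of $\chi$ in $\{t\le t_1\}$. Take $L$ to be spanned by eigenvectors of the $m+1$ largest eigenvalues to obtain (ii).
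\end{proof}

\subsection{Sheet detection}
We say that a sequence of flows $W^\ell$ \emph{splits into the sheets} $\Sigma_1,\dots,\Sigma_N$ if, over each relatively compact open subset of the limiting spacetime and for large $\ell$, the space $W^\ell$ is a disjoint union of $N$ regular open sets, each embedded by $\Phi$, whose images converge smoothly to $\Sigma_1,\dots,\Sigma_N$. We allow $N=0$, and the $\Sigma_i$ may cross or coincide.

\begin{lemma}\label{lem:sheets}
Let $W$ be an immersed flow on $[0,T)$.
\begin{enumerate}[(a)]
\item If $T<\infty$, $x_0\in\Sp^{n+1}$ and $\lambda_\ell\to\infty$, then a subsequence of the parabolic dilations $W^\ell$ of $W$ by $\lambda_\ell$ about $(x_0,T)$ splits, over $\R^{n+1}\times(-\infty,0)$, into planes and cylinders $\C_j$ with $j\le m$.
\item If $T=\infty$ and $t_\ell\to\infty$, then a subsequence of the translates of $W$ by $-t_\ell$ splits, over $\Sp^{n+1}\times\R$, into static equators.
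\end{enumerate}
\end{lemma}
\begin{proof}
(a) By the monotonicity formula, the area ratios are bounded and
\begin{equation}\label{eq:defect}
\iint\Big|\vec H-\frac{x^\perp}{2t}\Big|^2d\mu\,dt\to0
\end{equation}
over compact subsets of $\R^{n+1}\times(-\infty,0)$. The estimates \eqref{eq:scale} hold on $W^\ell$ with $h=(H^2+\lambda_\ell^{-2})^{1/2}$.

Suppose that $w_\ell\in W^\ell$ are regular points over a compact set, with $|H(w_\ell)|$ bounded. Neighbourhoods of the $w_\ell$ of a fixed size subconverge smoothly, and by \eqref{eq:defect} the limit satisfies $\vec H=x^\perp/2t$. In particular $|H|\le|x|/2|t|$ on the limit, so we can repeat the argument about its points with a locally uniform step size. We obtain a connected, complete, immersed self-shrinking flow $\Sigma$ on $(-\infty,0)$. It has bounded area ratios, is therefore proper, and satisfies $|A|^2\le aH^2$ and $|\cd A|\le CH^2$.

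On $\Sigma$, the function $a'H^2-|A|^2\ge(a'-a)H^2$ is a supersolution of the heat equation. By the strong maximum principle, either $\Sigma$ is a plane or $H$ never vanishes. In the second case we argue as in \cite{Hu90}. At $t=-1$, equation \eqref{eq:ratio} becomes
\[
\operatorname{div}\Big(H^2e^{-|x|^2/4}\cd\frac{|A|^2}{H^2}\Big)=2H^2e^{-|x|^2/4}\Big|\cd\frac AH\Big|^2.
\]
Our polynomial bounds allow us to integrate this, so $A/H$ is parallel. Its rank is at least two, so $\cd A=0$ by the Codazzi equation. Hence $\Sigma$ is a $\C_j$ with $\frac1{n-j}\le a$, that is, with $j\le m$. Planes and these cylinders are simply connected, so in both cases $\Sigma$ is embedded. The part of $W^\ell$ converging to it is open and closed over each relatively compact open set.

Remove this sheet and repeat. Each sheet has Gaussian area at least one, so the process stops. On what remains, $|H|\to\infty$ uniformly over compact sets, and so by \eqref{eq:defect} its spacetime measure tends to zero locally. But the remainder is a Brakke flow, and by monotonicity any point of it has a definite amount of measure in its recent past. The remainder is therefore empty over each compact set for large $\ell$.

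(b) Brakke's inequality bounds the area and gives $\int_0^\infty\!\int H^2\,d\mu\,dt<\infty$. Use this in place of \eqref{eq:defect} in the preceding argument. Each limit $\Sigma$ is now a complete minimal hypersurface of $\Sp^{n+1}$ with finite area and $|A|^2\le2k<n$. It is thus compact, and is an equator by Simons' theorem \cite{Si}. The number of sheets is bounded by the area, and the remainder is empty as before.
\end{proof}

\section{Existence of immortal immersed flows}

\subsection{Separation of sheets}
Lemma \ref{lem:sheets}(a) gives no information at rescaled times close to zero, when different sheets might conceivably merge. We exclude this by Morse theory.

\begin{proposition}\label{prop:separation}
Let $W$ be an immersed flow on $[0,T)$, $T<\infty$, and let $x_0\in\Sp^{n+1}$. For some $r>0$, the part of $W$ over $B(x_0,r)\times(T-r^2,T)$ is a disjoint union of finitely many open sets, each of which has density less than two at every point of $B(x_0,r)\times(T-r^2,T]$.
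\end{proposition}
\begin{proof}
Set $c_0:=\min\{\frac1{4n},\frac{c_1}{m+1}\}$. Fix a large $R$ and a smooth function $\psi$ on $\R^{n+1}$, radial and nondecreasing in $|x|$, such that $\psi=0$ on $B_1$, $\psi\ge2$ outside $B_{R-1}$, and all eigenvalues of $D^2\psi$ are at most $c_0/2$. Let
\[
O:=\{(x,t):t>-2,\ t+\psi(x)<0\}\supset B_1\times(-2,0).
\]
Take $W^\ell$ as in Lemma \ref{lem:sheets}(a), with $\ell$ large.

\emph{Step 1: the planar sheets.} On these the rescaled $h$ tends to zero. By \eqref{eq:scale}, they continue as disjoint open and closed subsets of $W^\ell$ over $B_R\times(-2,0)$, which are smooth up to time zero and converge to planes. Conversely, a sequence of points over $B_R\times(-2,0)$ with $H\to0$ can be followed back to time $-2$ using \eqref{eq:scale}, and so eventually lies on these sheets. On the rest of $W^\ell$ over $B_R\times(-2,0)$, which we call $W'$, the function $|H|$ is thus bounded below independently of $\ell$.

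Consequently $X$ is a local diffeomorphism on $W'$, and $|A|^2\le\frac12H^2$ at its regular points by Proposition \ref{prop:estimates}. The eigenvalues of $A/H$ then sum to one and are at most $1/\sqrt2$, so two of them are at least $\frac1{4n}$. Hence two eigenvalues of $D^2t$ are at most $-c_0$ at each regular point of $W'$. For any smoothing $\tau$ from Lemma \ref{lem:smoothing}, it follows that
\begin{equation}\label{eq:index}
D^2(\tau+\psi)\text{ has at least two negative eigenvalues on }W'.
\end{equation}

\emph{Step 2: the cylindrical sheets.} On $\C_j$ we have $t=-|x'|^2/2(n-j)$, where $x'$ is the component of $x$ orthogonal to the axis. Also $D\psi=\sigma x$ with $0\le\sigma\le c_0/2$. Therefore, on $\C_j$,
\begin{equation}\label{eq:trap}
\langle D(t+\psi),Dt\rangle=\frac{|x'|^2}{n-j}\Big(\frac1{n-j}-\sigma\Big)>0\qquad\text{for }t<0.
\end{equation}
Let $E$ be the part of $W'$ over $O$. The set $E_0:=E\cap\{t<-1\}$ is partitioned among the cylindrical sheets, and the left side of \eqref{eq:trap} is uniformly positive on it. We claim that each component of $E$ meets $E_0$ in exactly one sheet.

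Let $\gamma$ be a path in $E$, and choose $\delta>0$ with $t+\psi<-4\delta$ on $\gamma$. Smooth $t$ on $\{t<-\delta\}$ by Lemma \ref{lem:smoothing}, leaving it unchanged near $E_0$. Let $\phi$ be a Morse function on $E\cap\{t<-\delta\}$ which is close to $\tau+\psi$ in $C^2$. We can arrange that $|\phi-t-\psi|<\delta$, that $\langle D\phi,Dt\rangle>0$ on $E_0$ and, by \eqref{eq:index}, that all critical points have index at least two. The set $\{\phi\le-3\delta\}$ contains $\gamma$ in its interior, and its intersection with $\{t\ge-\frac32\}$ is compact.

Flow this set along $-\chi(t)D\phi$, where $\chi\ge0$ vanishes for $t\le-\frac32$ and equals one for $t\ge-\frac54$. The flow exists for all positive times, and an orbit which enters $E_0$ stays there. Any other orbit converges to one of finitely many critical points. Their stable manifolds have codimension at least two, so a small perturbation of $\gamma$ avoids them. By compactness, the flow then carries all of $\gamma$ into $E_0$ in finite time, and thus into a single sheet. So every component of $E$ meets $E_0$. Endpoints of $\gamma$ which start in $E_0$ never leave their sheets, so no path joins two different sheets. This proves the claim.

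\emph{Step 3: the densities.} Let $V_i$ be the union of the components of $E$ which meet the $i$-th cylindrical sheet in $E_0$. The $V_i$ are open and partition $E$. By \eqref{eq:trap}, moving a point of $\C_j\cap O$ away from the axis keeps it in $O$ until $t<-1$. So over any compact subset of $O$ the $i$-th sheet lies in $V_i$ for large $\ell$, and hence coincides with $V_i$. Thus $V_i$ converges in $O$ to one cylinder of multiplicity one. By upper semicontinuity, its density is less than two throughout $B_{1/2}\times(-\frac14,0]$ when $\ell$ is large. The same is true of the planar sheets. Fix such an $\ell$ and take $r=1/(2\lambda_\ell)$.
\end{proof}

\subsection{Continuation}

\begin{theorem}\label{thm:existence}
There is an immersed flow on $[0,\infty)$ starting from $X_0$.
\end{theorem}
\begin{proof}
By short time existence and Zorn's lemma, there is an immersed flow $W$, on $[0,T)$ say, which has no proper extension. We suppose that $T<\infty$ and extend it.

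\emph{Step 1: adding the final time slice.} Call the open sets given by Proposition \ref{prop:separation} the \emph{branches} over the box $B(x_0,r)\times(T-r^2,T]$. By the density bound, $\Phi$ is injective on each branch $V$, and so is a homeomorphism onto its image. Let $\overline V$ be the closure of $\Phi(V)$ in the box.

Suppose that $(y,T)\in\overline V$ also lies in a second box, with branches $V_i'$. Each $V\cap V_i'$ whose image accumulates at $(y,T)$ contributes at least one to the density of $V$ there, so there is exactly one such $i$. By symmetry, $V$ and this $V_i'$ coincide over a neighbourhood of $(y,T)$. We can therefore glue the sets $\overline V$ to $W$ and to each other. This gives a space $\overline W$ and a map $\Phi:\overline W\to\Sp^{n+1}\times[0,T]$ such that the preimage of each box is the disjoint union of the corresponding sets $\overline V$. In particular $\overline W$ is compact, Hausdorff and locally metrizable, so it carries a metric $d$. Moreover $\Phi$ is locally injective.

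\emph{Step 2: embedding the flow.} Choose $\rho>0$ so that $\Phi(w)\ne\Phi(w')$ whenever $0<d(w,w')\le2\rho$. By compactness, there is a small $\e>0$ such that, for $w,w'\in\overline W\cap\{t>T-\e\}$,
\begin{equation}\label{eq:gap}
\dist(X(w),X(w'))<2\e\ \text{ and }\ d(w,w')\le2\rho\quad\Longrightarrow\quad d(w,w')<\rho.
\end{equation}
For each such $w$, take a copy $B_w$ of the ball $B(X(w),\e)\subset\Sp^{n+1}$. Identify $B_w$ with $B_{w'}$ along their intersection in $\Sp^{n+1}$ whenever $d(w,w')<\rho$. By \eqref{eq:gap}, this is an equivalence relation. Two balls are glued either along their whole intersection or not at all, so the quotient $U$ is a Hausdorff manifold. It comes with a local isometry to $\Sp^{n+1}$.

The map $\iota$ which sends $w$ to the centre of $B_w$ is a continuous lift of $X$, and $(\iota,t)$ is injective by the choice of $\rho$. So $(\iota,t)$ identifies $W\cap\{t>T-\e\}$ with the support of an admissible flow in $U$. Let $\Gamma$ be the compact set $\iota(\overline W\cap\{t=T\})$.

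\emph{Step 3: restarting.} By Lemma \ref{lem:sheets}(a), every tangent flow at a point of $\Gamma\times\{T\}$ is, for negative times, a sum of planes and cylinders. Its density is less than two, so it is a single plane or a single $\C_j$, $j\le m$. Near planar points the flow is smooth up to time $T$, by Step 1 of the previous proof. The other points form a closed set of dimension at most $m\le n-3$, by (B3). Hence $\Gamma$ defines a rectifiable cycle mod $2$ of finite mass, and its mass measure is at most the limit of the area measures as $t\nearrow T$.

Embed a neighbourhood of $\Gamma$ in $U$ isometrically in a closed manifold, and continue the flow from time $T$ by (B5). The concatenation is a Brakke flow. If $(y,T)$ is a planar point, then the Gaussian ratios at a fixed small scale are close to one near $(y,T)$, and there are points of the support with $t>T$ arbitrarily near $(y,T)$. Applying (B2) at those points shows that $(y,T)$ is regular. The concatenation is therefore unit-regular.

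By Proposition \ref{prop:local}(a), it is admissible in a neighbourhood of $\Gamma\times\{T\}$. By comparison with small spheres, its support lies in this neighbourhood for a short time after $T$. Attaching this part of the support to $W$, and projecting from $U$ to $\Sp^{n+1}$, extends $W$ beyond $T$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Let $W$ be an immersed flow on $[0,\infty)$. By Lemma \ref{lem:sheets}(b), there is a time $t_1$ near which $W$ is regular and consists of finitely many sheets (possibly none), each smoothly close to a static equator. By Lemma \ref{lem:smoothing} and a small perturbation, the compact manifold $W_1:=\{t\le t_1\}$ carries a Morse function $\tau$ which equals $t$ outside a small neighbourhood of $Z$, and whose critical points have index at least $n+1-m$. The function $-\tau$ exhibits $W_1$ as a collar of $\{t=t_1\}$ with handles of index at most $m<k$ attached. Fill each of the spheres in $\{t=t_1\}$ with a disc to obtain $\Omega$.

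The map $(X,\tau)$ is an immersion of $W_1$, because $X$ is a local diffeomorphism where $t$ has been modified. It extends over the discs, since an equator times an interval can be closed off by a hemisphere with its corner rounded.
\end{proof}

\section{The classification}

Suppose that $X_0:\M\to\Sp^{n+1}$ satisfies $|A|^2<\alpha_k(H)$ for some $1\le k\le\frac n2$. By \eqref{eq:monotone}, Theorem \ref{thm:flow} applies with parameter $\frac n2$. So $\M=\pd\Omega$, where $\Omega$ is immersed as required and has handles of index at most $m<\frac n2$. Dually, $\Omega$ is obtained from a collar of $\M$ by attaching handles of index at least $n+1-m\ge4$. Thus $\Omega$ is connected, $\pi_1(\M)\to\pi_1(\Omega)$ is an isomorphism, and the universal covers satisfy
\begin{equation}\label{eq:handles}
H_q(\widetilde\Omega)=0\ \text{ for }q>m,\qquad H_q(\widetilde\Omega,\widetilde\M)=0\ \text{ for }q\le n-m.
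\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n=4$, then $m\le1$ and we are done. Let $n\ge5$. For $2\le q\le m$, the map $H_q(\widetilde\M)\to H_q(\widetilde\Omega)$ is onto by \eqref{eq:handles}, and its domain vanishes by Corollary \ref{cor:homology}. So $\widetilde\Omega$ is contractible. By Theorem \ref{thm:codim}, $\pi_1(\Omega)$ is free. We can therefore embed a wedge of circles in the interior of $\Omega$ by a homotopy equivalence. A smooth regular neighbourhood $Y$ of it is a $1$-handlebody.

Let $Y'$ be the closure of $\Omega\setminus Y$. By general position, the inclusions of $\pd Y$, $Y'$ and $\M$ in $\Omega$ all induce isomorphisms of fundamental groups. Excision in $\widetilde\Omega$ shows that $\pd Y\to Y'$ is a homotopy equivalence, and Poincar\'e duality shows the same for $\M\to Y'$. So $Y'$ is an $h$-cobordism of dimension at least six. The Whitehead group of a free group vanishes \cite{Sta}, so $Y'$ is a product by the $s$-cobordism theorem. Hence $\Omega$ is diffeomorphic to $Y$.

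The boundary of $Y$ is $\Sp^n$ or a connected sum of linear $\Sp^{n-1}$-bundles over $\Sp^1$, all of which are trivial if it is orientable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other k}]
Let $k=1$. Applying Lemma \ref{lem:algebra} with $p=1$ in a principal frame gives $\Rc_{11}=n-1+\langle\xi,\zeta\rangle>0$. So the Ricci curvature is positive, and $\pi_1(\M)$ is finite by Myers' theorem. Since $\alpha_1\le\alpha_2$, Theorem \ref{thm:main} now shows that $\M$ is diffeomorphic to $\Sp^n$.

Let $k\ge4$. If $n-m<q\le n-k+1$, then $H_q(\widetilde\Omega)=0$ by \eqref{eq:handles} and $H_{q-1}(\widetilde\M)=0$ by Corollary \ref{cor:homology}, so $H_q(\widetilde\Omega,\widetilde\M)=0$. Together with \eqref{eq:handles}, this shows that $(\Omega,\M)$ is $(n-k+1)$-connected. Wall \cite{Wa} proved that a cobordism which is $r$-connected relative to one end, and has dimension at least $r+4$, can be built from that end without handles of index at most $r$. This applies with $r=n-k+1$. The dual decomposition of $\Omega$ has handles of index at most $k-1$.
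\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} R.~H. Bamler and Y. Lai. Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture. arXiv:2512.24524.

\bibitem{BSW} R.~H. Bamler, F. Schulze and L. Wang. Morse resolution of mean curvature flows with cylindrical singularities. arXiv:2609.18687.

\bibitem{BLL} T. Bourni, M. Langford and S. Lynch. Collapsing and noncollapsing in convex ancient mean curvature flow. {\em J. Reine Angew. Math.}, 801, 2023.

\bibitem{Br} K.~A. Brakke. {\em The motion of a surface by its mean curvature}. Princeton University Press, 1978.

\bibitem{CHHW} K. Choi, R. Haslhofer, O. Hershkovits and B. White. Ancient asymptotically cylindrical flows and applications. {\em Invent. Math.}, 229, 2022.

\bibitem{CW} T.-K.~A. Chow and Y. Wang. Minimal two-spheres and manifolds with positive isotropic curvature. arXiv:2609.06910.

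\bibitem{CIM} T.~H. Colding, T. Ilmanen and W.~P. Minicozzi II. Rigidity of generic singularities of mean curvature flow. {\em Publ. Math. IH\'ES}, 121, 2015.

\bibitem{FF} H. Federer and W.~H. Fleming. Normal and integral currents. {\em Ann. of Math. (2)}, 72, 1960.

\bibitem{GS} S. Gadgil and H. Seshadri. On the topology of manifolds with positive isotropic curvature. {\em Proc. Amer. Math. Soc.}, 137, 2009.

\bibitem{GL} M. Gromov and H.~B. Lawson. The classification of simply connected manifolds of positive scalar curvature. {\em Ann. of Math. (2)}, 111, 1980.

\bibitem{Ha} R.~S. Hamilton. Harnack estimate for the mean curvature flow. {\em J. Differential Geom.}, 41, 1995.

\bibitem{HW} R. Howard and S.~W. Wei. Nonexistence of stable harmonic maps to and from certain homogeneous spaces and submanifolds of Euclidean space. {\em Trans. Amer. Math. Soc.}, 294, 1986.

\bibitem{Hu87} G. Huisken. Deforming hypersurfaces of the sphere by their mean curvature. {\em Math. Z.}, 195, 1987.

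\bibitem{Hu90} G. Huisken. Asymptotic behavior for singularities of the mean curvature flow. {\em J. Differential Geom.}, 31, 1990.

\bibitem{HS} G. Huisken and C. Sinestrari. Mean curvature flow with surgeries of two-convex hypersurfaces. {\em Invent. Math.}, 175, 2009.

\bibitem{Il} T. Ilmanen. Elliptic regularization and partial regularity for motion by mean curvature. {\em Mem. Amer. Math. Soc.}, 108(520), 1994.

\bibitem{LLN} M. Langford, S. Lynch and H.~T. Nguyen. Quadratically pinched submanifolds of the sphere via mean curvature flow with surgery. arXiv:2109.03651.

\bibitem{LN} M. Langford and H.~T. Nguyen. Quadratically pinched hypersurfaces of the sphere via mean curvature flow with surgery. arXiv:2006.08049, June 2020.

\bibitem{LN2} M. Langford and H.~T. Nguyen. Sharp pinching estimates for mean curvature flow in the sphere. arXiv:2009.00986.

\bibitem{LS} H.~B. Lawson and J. Simons. On stable currents and their application to global problems in real and complex geometry. {\em Ann. of Math. (2)}, 98, 1973.

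\bibitem{LX} L. Lei and H. Xu. A new version of Huisken's convergence theorem for mean curvature flow in spheres. arXiv:1505.07217.

\bibitem{OV} C.-R. Onti and T. Vlachos. Homology vanishing theorems for pinched submanifolds. arXiv:2105.12716.

\bibitem{SW} F. Schulze and B. White. A local regularity theorem for mean curvature flow with triple edges. {\em J. Reine Angew. Math.}, 758, 2020.

\bibitem{SX} K. Shiohama and H. Xu. The topological sphere theorem for complete submanifolds. {\em Compositio Math.}, 107, 1997.

\bibitem{Si} J. Simons. Minimal varieties in Riemannian manifolds. {\em Ann. of Math. (2)}, 88, 1968.

\bibitem{Sta} J. Stallings. Whitehead torsion of free products. {\em Ann. of Math. (2)}, 82, 1965.

\bibitem{Sto} A. Stone. A density function and the structure of singularities of the mean curvature flow. {\em Calc. Var. Partial Differential Equations}, 2, 1994.

\bibitem{ST} S. Stuvard and Y. Tonegawa. End-time regularity theorem for Brakke flows. {\em Math. Ann.}, 390, 2024.

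\bibitem{Sz} G. Sz\'ekelyhidi. Mean convex flows with surgery. arXiv:2606.00964.

\bibitem{Vl} T. Vlachos. Geometric and topological rigidity of pinched submanifolds. arXiv:2312.02876.

\bibitem{Wa} C.~T.~C. Wall. Geometrical connectivity I. {\em J. London Math. Soc. (2)}, 3, 1971.

\bibitem{Wh97} B. White. Stratification of minimal surfaces, mean curvature flows, and harmonic maps. {\em J. Reine Angew. Math.}, 488, 1997.

\bibitem{Wh05} B. White. A local regularity theorem for mean curvature flow. {\em Ann. of Math. (2)}, 161, 2005.

\bibitem{Wh09} B. White. Currents and flat chains associated to varifolds, with an application to mean curvature flow. {\em Duke Math. J.}, 148, 2009.

\bibitem{XZ} H. Xu and E. Zhao. Topological and differentiable sphere theorems for complete submanifolds. {\em Comm. Anal. Geom.}, 17, 2009.

\end{thebibliography}
\end{document}
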